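\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of {#1}.} }

\begin{document}

\title{\textbf{L\'evy flights and L\'evy walks\\ in a frozen field of jump lengths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in $\R^d$ makes Gaussian steps whose amplitude is a frozen function of the point of departure. The amplitudes are i.i.d.\ on unit cells and have a tail of index $\alpha$. The motion is not reversible, and all its long steps are caused by the medium. We prove that, for every $d\ge2$, every $\alpha\in(0,2)$ and almost every medium, the rescaled process converges to an isotropic $\alpha$-stable process. The limit is that of the flight with independent steps, slowed down by the asymptotic fraction of steps that reach a new cell. For $\alpha\in(1,2)$ we obtain the corresponding limit for the unit-speed interpolation. For $d=1$, instead, a finite mean amplitude implies a Brownian limit. Thus, when $1<\alpha<2$, freezing the jump lengths destroys superdiffusion in dimension one and in no other dimension.

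\bigskip\noindent
Mathematics Subject Classification (2020): 60K37, 60F17 (60G52, 82C41).
\end{abstract}

\section{Introduction}

L\'evy flights and L\'evy walks are the standard models of superdiffusion. A flight has independent steps with a power-law tail of index $\alpha<2$. In a walk, the same steps are traveled at a fixed speed \cite{ZDK}. In many of the systems that these processes are meant to describe, however, the long steps are produced by a medium, such as the transparent spheres of a L\'evy glass \cite{BBW} or the long links of a network. The medium does not change while the particle moves. A particle that returns to a given place is offered the same long step again, so the steps are correlated. The basic question of the subject is whether the L\'evy description survives these correlations.

On the line it does not. For the L\'evy-Lorentz gas of Barkai, Fleurov and Klafter \cite{BFK}, Bianchi, Cristadoro, Lenci and Ligab\`o \cite{BCLL} proved a quenched central limit theorem whenever the distances between scatterers have finite mean, even if their variance is infinite. Zamparo \cite{Z} later showed that all quenched moments are diffusive. When the mean is infinite the scaling is anomalous, but the limit is not that of a L\'evy walk \cite{BLP}.

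In two and three dimensions, simulations of L\'evy glasses also show large departures from the picture with independent steps \cite{GAB,BBV}. The dimension above which that picture becomes adequate is described in \cite{BBV} as a matter of debate. Lenci \cite{Le} lists the search for a satisfactory model in dimension $d\ge2$ among the open problems of the field.

We settle the question, in all dimensions $d\ge2$, for a medium in which the length of a jump is a frozen function of the point where the jump begins. Such models were studied with non-rigorous methods by Kutner and Maass \cite{KM} and by Schulz \cite{S}. They belong to the class singled out in \cite{BCLL}, that of an ordinary dynamics in an anomalous environment. In our version each unit cell carries an independent long-tailed amplitude, which multiplies a Gaussian noise. We prove that for $d\ge2$ the quenched process has a stable limit with the same index as the flight with independent steps. This holds for every $\alpha\in(0,2)$, with no smallness assumption on the disorder. We also prove that for $d=1$ a finite mean gives a Brownian limit, as it does in \cite{BCLL}.

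The closest rigorous results that we know are the stable limits for the walk on long-range percolation clusters, due to Crawford and Sly \cite{CS} and to Berger and Tokushige \cite{BT}. That walk is reversible, so the medium seen from the particle has an explicit invariant measure. Our process is instead a walk in a balanced environment. Brownian limits for such walks with bounded jumps were obtained in \cite{La,GZ,BD}. Long jumps are treated in \cite{CCKW}, where the stable limits come from heavy tails in the kernels at the individual sites. Here every kernel is Gaussian, and the heavy tail comes from rare cells.

The main difficulty is to show that new cells are reached at a deterministic, positive rate. No invariant measure is available beforehand. Nor can one rely on cut times, as in \cite{BSZ}, because the past and the future of a stable lattice walk intersect when $d<2\alpha$. We proceed in three steps. First, we embed the walk in a Brownian motion and derive a polynomial bound on return probabilities. In the plane this bound is false for the Brownian motion itself, and it is obtained by a multi-scale argument. Second, we show that the positions after the long jumps are close, in total variation, to a random walk that is independent of the medium. Third, we use this to compare the rate of discovery at successive scales, with summable errors.

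Revealing the long jumps at the first visits is an idea used in \cite{CS}. Controlling a quenched law by means of two walkers in the same medium is a device of \cite{BS}. The ergodicity argument of Section~\ref{sec-pvp} goes back to \cite{K}.

Section~\ref{sec-model} contains the definitions and the statements. The proofs are in Section~\ref{sec-proofs}, except for the planar return estimate, which is proved in Appendix~\ref{app}.

\section{Model and main results}\label{sec-model}

\subsection{Definition of the model}

Divide $\R^d$ into the \emph{cells} $Q_x:=x+[-\frac12,\frac12)^d$, $x\in\Z^d$. The \emph{environment} is a family $\om=(\ell_x,\,x\in\Z^d)$ of i.i.d.\ variables with values in $[1,\infty)$. Its law and expectation are denoted by $P$ and $E$. We call $\ell_x$ the \emph{amplitude} of $Q_x$, and write $\ell(y):=\ell_x$ for $y\in Q_x$. Except in Theorem~\ref{thm-bm}, we assume that $p(r):=P(\ell_0>r)$ satisfies
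\begin{equation}\label{tail}
 \lim_{r\to\infty}r^\alpha p(r)\in(0,\infty),\qquad\text{for some }\alpha\in(0,2).
\end{equation}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ standard Gaussian vectors in $\R^d$, independent of $\om$. The \emph{frozen flight} is the Markov chain
\begin{equation}\label{defY}
 Y_{n+1}:=Y_n+\ell(Y_n)\,\xi_{n+1}.
\end{equation}
Its \emph{quenched law}, for fixed $\om$ and $Y_0=y$, is $P^\om_y$, with expectation $E_y^\om$. The \emph{annealed law} $\PP_y$, with expectation $\EE_y$, also averages over $\om$. The subscript is omitted when $y=0$. We denote by $R_n$ the number of distinct cells visited by $Y_0,\dots,Y_{n-1}$.

The \emph{collision times} are $\tau(n):=\sum_{k<n}|Y_{k+1}-Y_k|$. The \emph{frozen walk} $(X(t),\,t\ge0)$ satisfies $X(\tau(n))=Y_n$ and moves linearly, at unit speed, between collision times.

The process with which we compare $Y$ is the \emph{free flight}
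\[
 \bar Y_n:=\sum_{k=1}^n\bar\ell_k\,\xi_k,
\]
where the $\bar\ell_k$ are independent copies of $\ell_0$, independent of the $\xi_k$. By \eqref{tail}, the process $(n^{-1/\alpha}\bar Y_{\lfloor nt\rfloor})_{t\ge0}$ converges in the Skorokhod topology $J_1$ to a non-degenerate isotropic $\alpha$-stable L\'evy process, which we call $Z$. For the topologies $J_1$ and (strong) $M_1$ we refer to \cite{W}.

\subsection{Main results}

\begin{theorem}\label{thm-Y}
Let $d\ge2$ and $\alpha\in(0,2)$. There is a constant $\rho\in(0,1)$ such that, for $P$-a.e.\ $\om$, $R_n/n\to\rho$ holds $P^\om$-almost surely, and
\[
 \big(n^{-1/\alpha}\,Y_{\lfloor nt\rfloor}\big)_{t\ge0}\ \longrightarrow\ \big(Z(\rho t)\big)_{t\ge0}\qquad(n\to\infty)
\]
in distribution under $P^\om$, in the topology $J_1$.
\end{theorem}

\begin{theorem}\label{thm-X}
Let $d\ge2$ and $\alpha\in(1,2)$. There is a constant $\mu\in(0,\infty)$ such that, for $P$-a.e.\ $\om$, $\tau(n)/n\to\mu$ holds $P^\om$-almost surely, and
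\[
 \big(s^{-1/\alpha}X(st)\big)_{t\ge0}\ \longrightarrow\ \big(Z(\rho t/\mu)\big)_{t\ge0}\qquad(s\to\infty)
\]
in distribution under $P^\om$, in the topology $M_1$.
\end{theorem}

The next theorem describes the diffusive regime. It requires neither \eqref{tail} nor independence.

\begin{theorem}\label{thm-bm}
Let $(\ell_x)$ be stationary and ergodic, with values in $[1,\infty)$. Suppose that
\[
 E(\ell_0)<\infty\ \ (d=1),\qquad E\Big(\frac{\ell_0^2}{\log(2\ell_0)}\Big)<\infty\ \ (d=2),\qquad E(\ell_0^2)<\infty\ \ (d\ge3).
\]
Then there are constants $v,\mu\in(0,\infty)$ such that, for $P$-a.e.\ $\om$ and under $P^\om$, the processes $(n^{-1/2}Y_{\lfloor nt\rfloor})_{t\ge0}$ and $(s^{-1/2}X(st))_{t\ge0}$ converge in distribution, locally uniformly, to Brownian motions with covariance matrices $vI$ and $(v/\mu)I$, respectively.
\end{theorem}

The annealed versions of all three theorems follow by dominated convergence.

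\begin{remark}
For $1<\alpha<2$ the picture is complete: the particle travels a distance of order $t^{1/2}$ if $d=1$, and of order $t^{1/\alpha}$ if $d\ge2$. Among power laws, our results do not cover the case $d=1$, $\alpha\le1$, nor the case $d\ge2$, $\alpha=2$. We have no closed formula for $\rho$.
\end{remark}

\section{Proofs}\label{sec-proofs}

The letters $C,c$ denote positive constants that may change from line to line. They never depend on $\om$, on the starting point, or on the length and time scales. An event depending on a scale $r$ is called \emph{likely} if its annealed probability is at least $1-Cr^{-c}$. We write $g_v$ for the centered Gaussian density with covariance $v^2I$. In Sections~\ref{sec-runs}--\ref{sec-limit} we assume \eqref{tail} and $d\ge2$.

\subsection{The Brownian embedding}

Let $B$ be a standard Brownian motion started at $y$, independent of $\om$. Set
\[
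 A_0:=0,\qquad A_{n+1}:=A_n+\ell(B_{A_n})^2.
\]For fixed $\om$ the $A_n$ are stopping times, and $(B_{A_n})$ has the law of $(Y_n)$. From now on $Y_n=B_{A_n}$. We call $A_n$ the \emph{Brownian time} of the $n$-th step. Let
\[
 V_x(T):=\#\{n:\ A_n\le T,\ Y_n\in Q_x\},\qquad \gamma(T):=\int_0^T(1\vee t)^{-d/2}dt,
\]
and let $q_t(y,x)$ be the probability that a Brownian motion started at $y$ is in $Q_x$ at time $t$.

\begin{lemma}\label{lem-visits}
For all $\om,x,y$ and $T\ge1$,
\begin{equation}\label{visits}
 \gamma(\ell_x^2\wedge T)\,E^\om_yV_x(T)\le C\int_0^{2T}q_t(y,x)\,dt.
\end{equation}
If $d\ge2$, then for every integer $k\ge1$,
\begin{equation}\label{visitsk}
 E_y^\om\big(V_x(T)^k\big)\le C_k\Big(1+\frac{\log T}{\log(2\ell_x)}\Big)^k.
\end{equation}
\end{lemma}

\proof To each $n$ counted by $V_x(T)$ associate the interval $[A_n,A_n+\ell_x^2\wedge T)$. These intervals are disjoint and contained in $[0,2T]$. Since $q_t(z,x)\ge c(1\vee t)^{-d/2}$ for $z\in Q_x$, the conditional mean of the time that $B$ spends in $Q_x$ during each of them is at least $c\gamma(\ell_x^2\wedge T)$. This proves \eqref{visits}.

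Since $q_t\le(1\vee t)^{-d/2}$, we obtain \eqref{visitsk} for $k=1$, uniformly in $y$. By the strong Markov property, $V_x(T)$ has an exponential tail on the scale $1+\sup_zE_z^\om V_x(T)$. This gives the higher moments. \qed

\subsection{Runs and returns}\label{sec-runs}

Almost surely the flight leaves every finite union of cells. Let $0=D_1<D_2<\cdots$ be the times at which it is in a cell not visited before. Let $L_k:=\ell(Y_{D_k})$, and let $\xi^{(k)}:=\xi_{D_k+1}$ be the noise used in the first step from the $k$-th cell. The amplitude of a new cell is independent of the past. Hence, under $\PP_y$,
\begin{equation}\label{iid}
 \text{the pairs }(L_k,\xi^{(k)})\text{ are i.i.d.\ and distributed like }(\bar\ell_1,\xi_1).
\end{equation}
For $r>0$ put
\[
 \sigma=\sigma_r:=\min\{n\ge0:\ell(Y_n)>r\},\qquad K=K_r:=\min\{k\ge1:L_k>r\}.
\]
The path $(Y_0,\dots,Y_\sigma)$ is called an \emph{$r$-run}. Note that $\sigma=D_K$, and that $K$ is geometric with mean $1/p(r)$.

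Fix a measurable $f$ with $0\le f(v)\le v^\beta$ on $[1,\infty)$, for some $\beta\in[0,\alpha)$. Set $F:=\sum_{n<\sigma}f(\ell(Y_n))$. Given $\eps\in(0,1)$, we say that the run is \emph{regular} if no cell is visited more than $r^\eps$ times and
\[
 A_\sigma\le r^3,\qquad \max_{n\le\sigma}|Y_n-Y_0|\le r^{1+\eps},\qquad F\le r^{\alpha+\eps}.
\]

\begin{lemma}\label{lem-run}
(a) For all $r\ge1$ and $j\ge1$, $\EE_y(A_{\sigma_r}^j)\le C_jr^{2j}$.

(b) For all $\eps$ and $M$, the $r$-run is regular with $\PP_y$-probability at least $1-C_{\eps,M}\,r^{-M}$.
\end{lemma}

\proof By monotonicity we may assume $r\ge2$. Let $\Sigma:=\sum_{k<K}L_k^2$. For a small constant $\theta>0$, \eqref{tail} gives
\[
 E\big(e^{\theta\ell_0^2/r^2}-1;\ \ell_0\le r\big)\le2\theta r^{-2}E(\ell_0^2;\ \ell_0\le r)\le p(r)/2.
\]
Summing over the values of $K$, we get $\EE_ye^{\theta\Sigma/r^2}\le2$. In the same way, since $E\ell_0^\beta<\infty$, the variable $r^{-\alpha}\sum_{k<K}L_k^\beta$ has an exponential moment that is bounded uniformly in $r$.

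Let $n_k$ be the number of visits to the $k$-th cell up to Brownian time $T\ge1$. Then $A_\sigma\wedge T\le\sum_{k<K}L_k^2n_k$. For an integer $j$, the inequalities of H\"older and Cauchy--Schwarz give
\[
 \EE_y(A_\sigma\wedge T)^j\le\big(\EE_y\Sigma^{2j-1}\big)^{1/2}\Big(\EE_y\sum_{k<K}L_k^2n_k^{2j}\Big)^{1/2}.
\]
Apply \eqref{visitsk} at time $D_k$. The last expectation is at most
\[
 \frac{C}{p(r)}\,E\Big[\ell_0^2\Big(1+\frac{\log T}{\log(2\ell_0)}\Big)^{2j};\ \ell_0\le r\Big]\le Cr^2\Big(1+\frac{\log T}{\log r}\Big)^{2j},
\]
as one sees by treating $\ell_0\le\sqrt r$ and $\ell_0>\sqrt r$ separately. With $T=\lambda r^2$ and $\lambda\ge1$, we find
\[
 \PP_y(A_\sigma\ge\lambda r^2)\le C_j\lambda^{-j}(1+\log\lambda)^j.
\]
Since $j$ is arbitrary, (a) follows.

For (b), each of the following fails with probability $O(r^{-M})$ for every $M$. By (a), $A_\sigma\le r^{2+\eps}$. By Gaussian tail bounds, $|B_t-y|\le r^{1+\eps}$ for $t\le r^{2+\eps}$. By \eqref{visitsk} with $T=r^3$ and a union bound, $n_k\le r^{\eps/2}$ for all $k\le K$. Finally, $\sum_{k<K}L_k^\beta\le r^{\alpha+\eps/2}$. Together these imply regularity. \qed

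The following return estimate is the main use of the embedding.

\begin{proposition}\label{prop-return}
For every $M>0$ there are $c,C>0$ with the following property. For each $x\in\Z^d$ and $w\ge2$, outside a set of environments of probability at most $Cw^{-M}$,
\[
 E^\om_yV_x(T)\le Cw^{-c}\log T\qquad\text{for all }|y-x|\ge w\text{ and }T\ge w^2.
\]
\end{proposition}

For $d\ge3$ this holds for every $\om$, because the right side of \eqref{visits} is at most $Cw^{2-d}$. The case $d=2$ is proved in Appendix~\ref{app}.

\subsection{A single run forgets the environment}

Let $\Pi_r^\om(y,\cdot)$ be the law of $Y_{\sigma_r+1}$ under $P_y^\om$. Let $\pi_r$ be the law of $\bar Y_{\bar K}$, where $\bar K:=\min\{k:\bar\ell_k>r\}$. Both describe the position just after the first step of amplitude larger than $r$.

\begin{proposition}\label{prop-one}
There is $b>0$ such that, uniformly in $y$:

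(a) it is likely that no cell of amplitude larger than $r^{1-b}$ is visited twice during the $r$-run;

(b) $E\,\|\Pi_r^\om(y,\cdot)-\pi_r(\,\cdot-y)\|_{TV}\le Cr^{-c}$.
\end{proposition}

\proof Let $Y$ and $Y'$ be two flights started at $y$, conditionally independent given $\om$. Primes refer to $Y'$.

\emph{Step 1: large cells are used only once.} Set $w:=r^{\alpha/(4d)}\le r^{1/4}$. By Proposition~\ref{prop-return} with $M$ large and a union bound, there is $c_1\in(0,\frac12]$ such that, likely,
\begin{equation}\label{goodenv}
 E_z^\om V_x(r^3)\le Cr^{-c_1}\qquad\text{whenever }|x-y|\le r^2,\ |z-x|\ge w.
\end{equation}
Put $b:=c_1/4$, and call a cell \emph{large} if its amplitude exceeds $r^{1-b}$. The probability that some large cell has its center within distance $w$ of $y$ is at most $Cw^dr^{-\alpha/2}=Cr^{-\alpha/4}$.

Consider an environment with no such cell and in which \eqref{goodenv} holds. Let $Q_x$ be a large cell with $|x-y|\le r^2$. Then $Y'$ visits $Q_x$ by Brownian time $r^3$ with probability at most $Cr^{-c_1}$. After a visit of $Y$ to $Q_x$, the next position is within distance $w$ of $x$ with probability at most $C(w/\sqrt r)^d\le Cr^{-1/2}$. So $Y$ returns to $Q_x$ by Brownian time $r^3$ with probability at most $Cr^{-c_1}$.

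By Wald's identity, the mean number of large cells in the run of $Y$ is
\[
 p(r^{1-b})/p(r)\le Cr^{c_1/2}.
\]
The same statements hold with $Y$ and $Y'$ exchanged, and both runs are likely to be regular. It is therefore likely that no large cell is visited more than once by the two runs together. In particular (a) holds.

\emph{Step 2: comparison with two independent free flights.} For $Y$ we use the sequence \eqref{iid}. For $Y'$, we define $(\tilde L_k,\tilde\xi^{(k)})$ in the same way, but we skip the cells visited during the run of $Y$. These pairs are i.i.d., with the same law as in \eqref{iid}, and independent of the run of $Y$. Let $\tilde K:=\min\{k:\tilde L_k>r\}$ and
\[
 G:=\sum_{k<K}L_k\xi^{(k)},\qquad \tilde G:=\sum_{k<\tilde K}\tilde L_k\tilde\xi^{(k)}.
\]
Then $(G,L_K)$ and $(\tilde G,\tilde L_{\tilde K})$ are independent and identically distributed.

On the event of Step 1 we have $\ell(Y_\sigma)=L_K$ and $\ell(Y'_{\sigma'})=\tilde L_{\tilde K}$. Moreover, $Y_\sigma-y-G$ is the sum of the steps of the run that are not included in $G$, and none of these is made from a large cell. Take $\eps:=b(2-\alpha)/2$. Let $\mathcal M$ be the sum of those steps of the run that are not included in $G$ and are made from a non-large cell visited at most $r^\eps$ times so far. These conditions are predictable. Thus $\mathcal M$ is a sum of martingale differences, and
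\[
 \EE_y|\mathcal M|^2\le d\,r^\eps\,\EE_y\sum_{k<K}L_k^2\,1_{\{L_k\le r^{1-b}\}}\le Cr^{\eps+\alpha+(1-b)(2-\alpha)}=Cr^{2-\eps}.
\]
Likely, $Y_\sigma-y-G=\mathcal M$. The same estimate applies to $Y'$, after conditioning on $\om$ and on the run of $Y$. Hence there is $c_2>0$ such that, with probability at least $1-Cr^{-c_2}$, the two identities for the amplitudes hold and
\begin{equation}\label{close}
 |Y_\sigma-y-G|\le r^{1-c_2},\qquad |Y'_{\sigma'}-y-\tilde G|\le r^{1-c_2}.
\end{equation}

\emph{Step 3: smoothing by the last step.} The two measures in (b) have densities
\[
 \varphi^\om(z)=E_y^\om\,g_{\ell(Y_\sigma)}(z-Y_\sigma),\qquad \bar\varphi(z)=\EE_y\,g_{L_K}(z-y-G).
\]
For $v\ge r$ we have $g_v\le Cr^{-d}$ and $|\nabla g_v|\le Cr^{-d-1}$. Express $\varphi^\om(z)^2$ as an expectation over the pair $(Y,Y')$. Step 2 gives
\[
 E\varphi^\om(z)=\bar\varphi(z)+O(r^{-d-c_2}),\qquad E\big(\varphi^\om(z)^2\big)=\bar\varphi(z)^2+O(r^{-2d-c_2}).
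\]
Therefore $E|\varphi^\om(z)-\bar\varphi(z)|\le Cr^{-d-c_2/2}$ for all $z$.

For $\lambda\ge1$, the bound $\EE_y|G|^2\le Cr^2$ and \eqref{tail} imply $\pi_r(|z|>\lambda r)\le C\lambda^{-\alpha}$. Consequently
\[
 E\int(\bar\varphi-\varphi^\om)_+\,dz\le C\lambda^{-\alpha}+C\lambda^dr^{-c_2/2}.
\]
The choice $\lambda=r^{c_2/(4d)}$ proves (b). \qed

\subsection{The law of large numbers}

We now cut the trajectory into successive $r$-runs. Let $t_0:=0$ and
\[
 t_{i+1}:=1+\min\{n\ge t_i:\ \ell(Y_n)>r\},\qquad W_i:=Y_{t_i}.
\]
Under $P^\om$, $(W_i)$ is a Markov chain with kernel $\Pi_r^\om$. Let $F_i$ be the value of $F$ for the run that starts at $W_i$. Let $(S_i)$ be a random walk with step law $\pi_r$, started at $0$ and independent of $\om$. For a small constant $a\in(0,\frac12)$ we set
\[
 N:=\lfloor r^{2a}\rfloor,\qquad \bar m:=\lfloor r^{\alpha+a}\rfloor,\qquad \eps:=\frac a{16(d+1)}.
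\]
Regularity now refers to this value of $\eps$.

\begin{lemma}\label{lem-many}
If $a$ is small enough, the following hold.

(a) Let $\Delta_r(\om)$ be the total variation distance between the law of $(W_i)_{i\le N}$ under $P^\om$ and the law of $(S_i)_{i\le N}$. Then $E\Delta_r\le Cr^{-c}/N$.

(b) It is likely that the first $N$ runs are regular, and that no cell of amplitude larger than $r$ is visited twice up to time $D_{\bar m}$.

(c) There is a number $u_r\in[0,r^{\alpha+\eps}]$ such that, for each $i$ with $r^{a/2}/C\le i\le N$, it is likely (uniformly in $i$) that
\[
 \Big|\sum_{j<i}F_j-i\,u_r\Big|\le 2i\,r^{\alpha-a/8}.
\]
\end{lemma}

\proof (a) Couple the two chains maximally at each step, for as long as they agree. This gives
\[
 \Delta_r(\om)\le\sum_{i<N}\int\|\Pi_r^\om(z,\cdot)-\pi_r(\,\cdot-z)\|_{TV}\ \PP(S_i\in dz).
\]
The law of $S_i$ does not depend on $\om$. So Proposition~\ref{prop-one}(b) bounds the mean of each term by $Cr^{-c_3}$, where $c_3>0$ does not depend on $a$. It suffices to take $a\le c_3/8$.

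(b) The probability that the run from $W_i$ is not regular is at most
\[
 E\Delta_r+\sup_z\PP_z(\text{the run is not regular}).
\]
Sum over $i<N$ and use (a) and Lemma~\ref{lem-run}(b). For the second claim let $r':=r^{1+2a/\alpha}$. Since $\PP(K_{r'}\le\bar m)\le\bar m\,p(r')\le Cr^{-a}$, the $r'$-run is likely to last beyond time $D_{\bar m}$. If $a$ is small, then $(r')^{1-b}\le r$, and we apply Proposition~\ref{prop-one}(a) at scale $r'$.

(c) Let $\hat F_j$ equal $F_j$ if the corresponding run is regular, and $0$ otherwise. Define
\[
 u(z):=E_z^\om\hat F_0\in[0,r^{\alpha+\eps}],\qquad \bar u(z):=E\,u(z),\qquad u_r:=\int_{Q_0}\bar u(z)\,dz.
\]
The function $\bar u$ is $\Z^d$-periodic. The variable $u(z)$ depends only on the cells within distance $r^{1+\eps}$ of $z$.

The $\hat F_j-u(W_j)$ are martingale differences, so the sum of the first $i$ of them has $L^2$ norm at most $r^{\alpha+\eps}\sqrt i$. By (a) we may next replace $W_j$ by $S_j$. It remains to estimate
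\begin{equation}\label{split}
 \sum_{j<i}\big(u(S_j)-\bar u(S_j)\big)+\sum_{j<i}\big(\bar u(S_j)-u_r\big).
\end{equation}

Given $S$, the terms of the first sum are centered. For large $r$, two of them are independent if $|S_j-S_k|>3r^{1+\eps}$. The law of $S_j-S_k$ is a mixture of Gaussians with variances at least $|j-k|r^2$. Since $d\ge2$,
\[
 \PP(|S_j-S_k|\le3r^{1+\eps})\le Cr^{\eps d}/|j-k|\qquad(j\ne k).
\]
So the first sum has $L^2$ norm at most $Cr^{\alpha+\eps+\eps d/2}\sqrt{i\log r}$.

For $j\ge1$, a translation by a vector of $Q_0$ changes the conditional law of $S_j$, given $S_0,\dots,S_{j-1}$, by at most $C/r$ in total variation. Averaging over these translations, we see that the conditional mean of $\bar u(S_j)$ is $u_r+O(r^{\alpha+\eps-1})$. So the second sum in \eqref{split} has $L^2$ norm at most $Cr^{\alpha+\eps}(\sqrt i+i/r)$.

Since $r^{a/2}/C\le i\le r$, all these norms are at most
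\[
 Cr^{\alpha+\eps(d+1)}\sqrt i\le C\,i\,r^{\alpha-3a/16}.
\]
Chebyshev's inequality and (b) conclude the proof. \qed

\begin{proposition}\label{prop-lln}
Let $0\le f(v)\le v^\beta$, with $0\le\beta<\alpha$, and set $\Theta(m):=\sum_{n<D_m}f(\ell(Y_n))$. There is a constant $\lambda_f<\infty$ such that $\Theta(m)/m\to\lambda_f$, $\PP$-almost surely.
\end{proposition}

\proof Put $\lambda(r):=p(r)u_r$. We claim that, uniformly for $r^{\alpha+a/2}\le m\le\bar m$,
\begin{equation}\label{conc}
 \PP\big(|\Theta(m)/m-\lambda(r)|>Cr^{-c}\big)\le Cr^{-c}.
\end{equation}
Let $J(k):=\#\{j\le k:L_j>r\}$ and $i_\pm:=\lfloor(1\pm r^{-a/8})\,m\,p(r)\rfloor$. By \eqref{iid} and Chebyshev's inequality, it is likely that $i_-\le J(m-1)<i_+$. By Lemma~\ref{lem-many}(b), it is likely that $J(m-1)$ equals the number of steps of amplitude larger than $r$ made before time $D_m$. In that case
\[
 \sum_{j<i_-}F_j\ \le\ \Theta(m)\ \le\ \sum_{j<i_+}F_j+\sum_{k<m}L_k^\beta\,1_{\{L_k>r\}}.
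\]
The last sum has mean at most $Cm\,r^{\beta-\alpha}$. By Lemma~\ref{lem-many}(c), each of the other two is likely to equal $m\lambda(r)+O(m\,r^{\eps-a/8})$. Since $\eps<a/8$, this proves \eqref{conc}.

We now compare different scales. Choose $a'>0$ with $(1+a')(\alpha+a/2)<\alpha+a$. If $r$ is large and $r\le r'\le r^{1+a'}$, then some $m$ is admissible in \eqref{conc} for both $r$ and $r'$. The two likely events intersect, and therefore
\[
 |\lambda(r)-\lambda(r')|\le Cr^{-c}.
\]
Summing along the scales $r^{(1+a')^k}$, $k\ge0$, we find a finite $\lambda_f$ with $|\lambda(r)-\lambda_f|\le Cr^{-c}$. Now \eqref{conc} gives
\[
 \PP\big(|\Theta(m)/m-\lambda_f|>Cm^{-c}\big)\le Cm^{-c}.
\]
The Borel--Cantelli lemma yields almost sure convergence along $m=k^j$, $k\to\infty$, for a large fixed integer $j$. The monotonicity of $\Theta$ extends it to the full sequence. \qed

\subsection{The stable limits}\label{sec-limit}

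\proofof{Theorem~\ref{thm-Y}} Take $f\equiv1$ in Proposition~\ref{prop-lln}. Then $D_m/m\to\lambda_1<\infty$, so $R_n/n\to\rho:=1/\lambda_1>0$, almost surely. At each time $D_k$, the conditional probability that the next step ends in the same cell is a fixed positive number. Hence $\lambda_1>1$ and $\rho<1$.

Let $r$ range over the powers of $2$. By Kolmogorov's inequality, it is likely that
\begin{equation}\label{count}
 \max_{k\le\bar m}|J(k)-k\,p(r)|\le r^{5a/8}.
\end{equation}
The bounds $Cr^{-c}$ are summable over such $r$. So, for $P$-a.e.\ $\om$, we have $\Delta_r(\om)\to0$, and the $P^\om$-probabilities of \eqref{count} and of the event in Lemma~\ref{lem-many}(b) tend to $1$. Fix such an $\om$, for which also $R_n/n\to\rho$ holds $P^\om$-a.s.

Given $n$, choose $r$ with $r^{\alpha+3a/4}\le n<(2r)^{\alpha+3a/4}$. Then $np(r)$ is of order $r^{3a/4}$. Let $I(k):=\max\{i:t_i\le k\}$, and fix $T>0$. With $P^\om$-probability tending to $1$, for all $k\le nT$,
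\[
 I(k)=J(R_k)<N,\qquad |Y_k-W_{I(k)}|\le r^{1+\eps}=o(n^{1/\alpha}).
\]
In view of \eqref{count}, it follows that
\begin{equation}\label{clock}
 \frac{I(\lfloor nt\rfloor)}{np(r)}\longrightarrow\rho t,\qquad\text{locally uniformly in }t,\text{ in }P^\om\text{-probability}.
\end{equation}

We shall use the fact that composition $(x,y)\mapsto x\circ y$, with $y$ nondecreasing, is $J_1$-continuous at every pair in which $y$ is continuous and strictly increasing \cite[Thm.~13.2.2]{W}. The walk $S_i$ can be realized as $\bar Y$ evaluated at the $i$-th index $k$ with $\bar\ell_k>r$. For $i=\lfloor np(r)t\rfloor$, this index divided by $n$ converges to $t$, locally uniformly and in probability. Therefore
\[
 \big(n^{-1/\alpha}S_{\lfloor np(r)t\rfloor}\big)_{t\ge0}\longrightarrow Z.
\]
Since $\Delta_r(\om)\to0$ and $np(r)=o(N)$, the same holds for $W$ under $P^\om$. Composing with \eqref{clock} finishes the proof. \qed

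\proofof{Theorem~\ref{thm-X}} Fix $\beta\in(1,\alpha)$. Apply Proposition~\ref{prop-lln} to $f(v)=v$ and to $f(v)=v^\beta$. Since $D_m/m\to1/\rho$, almost surely
\[
 \frac1n\sum_{k<n}\ell(Y_k)\longrightarrow\bar\mu\in[1,\infty),\qquad \sum_{k<n}\ell(Y_k)^\beta=O(n),
\]
where $\bar\mu$ is a constant. Summation by parts gives $\sum_{k\ge1}k^{-\beta}\ell(Y_k)^\beta<\infty$.

By Chow's theorem \cite[Thm.~2.17]{HH}, a series of martingale differences converges a.s.\ on the event where their conditional absolute moments of order $\beta\in[1,2]$ are summable. Thus $\sum_{k\ge1}k^{-1}\ell(Y_k)\big(|\xi_{k+1}|-\EE|\xi_1|\big)$ converges. By Kronecker's lemma, $\tau(n)/n\to\mu:=\bar\mu\,\EE|\xi_1|$.

Consider the completed graph of $t\mapsto s^{-1/\alpha}Y_{\lfloor st/\mu\rfloor}$ and the graph of $t\mapsto s^{-1/\alpha}X(st)$. They traverse the same spatial segments in the same order. On the first $Cs$ segments, the times of corresponding points differ by at most
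\[
 s^{-1}\Big(\mu+\max_{n\le Cs+1}|\tau(n)-\mu n|\Big),
\]
which tends to $0$. Since $J_1$ convergence implies $M_1$ convergence, the claim follows from Theorem~\ref{thm-Y}. \qed

\subsection{The point of view of the particle in the diffusive regime}\label{sec-pvp}

\proofof{Theorem~\ref{thm-bm}} In every dimension, the hypothesis says that $E\big(\ell_0^2/\gamma(\ell_0^2)\big)<\infty$. Let $\vartheta_x$ be the shift of the environment by $x\in\Z^d$. If $Y_n\in Q_x$, set $\hat\om_n:=(\vartheta_x\om,\,Y_n-x)$. This is a Markov chain, whose kernel we call $\mathcal P$. Let $\hat P$ be the product of $P$ and the Lebesgue measure on $Q_0$. We first construct a finite invariant measure $\nu\ll\hat P$.

For $T\ge1$ define
\[
 \nu_T(\phi):=\frac1T\int_{Q_0}\EE_y\sum_{n:\,A_n\le T}\phi(\hat\om_n)\,dy.
\]
If $\phi\ge0$ depends only on $\om$, then stationarity and \eqref{visits} give
\begin{equation}\label{dens}
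 \nu_T(\phi)=E\Big(\phi(\om)\,\frac1T\int_{\R^d}E_y^\om V_0(T)\,dy\Big)\le C\,E\Big(\frac{\phi(\om)}{\gamma(\ell_0^2\wedge T)}\Big).
\end{equation}
As $\gamma\ge1$ on $[1,\infty)$, it follows that the measures $\nu_T\mathcal P$ have $\hat P$-densities bounded by
\[
 H(\om):=C\sum_{x\in\Z^d}\ \sup_{z,z'\in Q_0}g_{\ell_{-x}}(x+z'-z).
\]
The function $H$ is integrable, by stationarity and because $\ell_0\ge1$. So, along some sequence $T\to\infty$, these densities converge weakly in $L^1(\hat P)$ to the density of a finite measure $\nu$. By telescoping, $|\nu_T(\mathcal P\phi)-\nu_T(\phi)|\le2\|\phi\|_\infty/T$. Hence $\nu_T(\phi)\to\nu(\phi)$ for all bounded measurable $\phi$, and $\nu\mathcal P=\nu$.

The function $t/\gamma(t)$ is nondecreasing. Therefore \eqref{dens} implies $\nu(\ell_0^2)<\infty$, and also
\[
 \nu_T\big((\ell_0^2\wedge T)\,1_{\{\ell_0>k\}}\big)\le C\,E\Big(\frac{\ell_0^2}{\gamma(\ell_0^2)};\ \ell_0>k\Big)\le\frac12
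\]
for a large $k$ independent of $T$. On the other hand $\nu_T(\ell_0^2\wedge T)\ge1$, because the steps with $A_n\le T$ cover the Brownian time interval $[0,T]$. Thus $\nu(\ell_0^2\,1_{\{\ell_0\le k\}})\ge\frac12$, and $\nu\ne0$. We normalize $\nu$ to a probability measure.

Gaussian densities are everywhere positive. So the equation $\nu\mathcal P=\nu$ and the ergodicity of $P$ imply that $\nu$ is equivalent to $\hat P$. For the same reason, every $\mathcal P$-invariant set is, up to null sets, the product of $Q_0$ and a shift-invariant event. Hence the chain is ergodic under $\nu$. Birkhoff's theorem gives, almost surely,
\[
 A_n/n\to v:=\nu(\ell_0^2),\qquad \tau(n)/n\to\mu:=\nu(\ell_0)\,\EE|\xi_1|.
\]
For a.e.\ $\om$ this holds from Lebesgue-a.e.\ starting point. It then holds from the origin too, since $Y_1$ has a density. Both limits in the theorem now follow from $Y_n=B_{A_n}$, Brownian scaling, and the continuity of Brownian paths. \qed

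\appendix

\section{Appendix: The return estimate in the plane}\label{app}

Here $d=2$ and \eqref{tail} holds. The Brownian motion $B$ returns to every cell, but the flight can skip these returns by making long steps. We show that, with very high probability, it has a fixed chance of doing so at a positive fraction of all scales.

\subsection{Good balls}

Let $\cB=\cB(z,s)$ be the ball of center $z$ and radius $s$, and let $\zeta$ be the exit time of $B$ from $\cB$. For $\eps\in(0,1)$, we say that $\cB$ is \emph{$\eps$-good} if
\[
 \sup_{y\in\cB(z,s/2)}E_y^\om\big(A_{\sigma_{\eps s}}\wedge\zeta\big)\le s^2/20.
\]
This property depends only on the cells that meet $\cB$. Since $|B_t-y|^2-2t$ is a martingale, it implies
\begin{equation}\label{good}
 P_y^\om\big(A_{\sigma_{\eps s}}<\zeta,\ A_{\sigma_{\eps s}}\le s^2\big)\ge1-\tfrac8{20}-\tfrac1{20}>\tfrac12\qquad\text{for all }y\in\cB(z,s/2).
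\end{equation}

\begin{lemma}\label{lem-good}
The probability that $\cB(z,s)$ is not $\eps$-good is at most $C\eps$, with $C$ independent of $z$, $s$ and $\eps$.
\end{lemma}

\proof We use a chaining argument to obtain uniformity in the starting point. Let $r_j:=2^{-j}\eps s$ and $\sigma(j):=\sigma_{r_j}$. Let $j_*$ be the first $j\ge0$ with $r_j<1$, so that $\sigma(j_*)=0$. Then
\[
 A_{\sigma(0)}\wedge\zeta\le\sum_{j=1}^{j_*}1_{\{A_{\sigma(j)}<\zeta\}}\big(A_{\sigma(j-1)}-A_{\sigma(j)}\big).
\]
The $j$-th term vanishes unless $Y_{\sigma(j)}\in\cB$ and $v:=\ell(Y_{\sigma(j)})\in(r_j,2r_j]$. In that case its conditional mean is
\[
 v^2+(g_v*h_j)(Y_{\sigma(j)}),\qquad\text{where }h_j(y'):=E^\om_{y'}A_{\sigma(j-1)}.
\]
By Jensen's inequality, $(g_v*h_j)^2\le\int\bar g_j\,h_j^2$ on $\cB$, where
\[
 \bar g_j(y'):=\sup\{g_v(y''-y'):\ y''\in\cB,\ r_j<v\le2r_j\}.
\]
We have $\int\bar g_j\le C(s/r_j)^2$, and $E\big(h_j(y')^2\big)\le Cr_j^4$ by Lemma~\ref{lem-run}(a). Hence
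\[
 E\sup_{y\in\cB(z,s/2)}E_y^\om\big(A_{\sigma(0)}\wedge\zeta\big)\le C\sum_{j\ge1}(r_j^2+s\,r_j)\le C\eps s^2.
\]
Markov's inequality concludes the proof. \qed

\subsection{Proof of Proposition~\ref{prop-return}}

By stationarity we may take $x=0$. Let $\eps\in(0,\frac18]$ and $\delta:=\eps/8$. By \eqref{visitsk} we may assume that $w$ is large. A \emph{scale} is a power $s$ of $4$ with $2/\delta\le s\le w/2$. With $z_s:=(s/2,0)$, we call $s$ \emph{good} if $\cB(z_s,s/8)$ is $\eps$-good.

The balls belonging to different scales meet disjoint sets of cells. If there are $k$ scales, Lemma~\ref{lem-good} shows that at least half of them are good, outside an event of probability $2^k(C\eps)^{k/2}$. We fix $\eps$ so small that this is at most $4^{-Mk}\le Cw^{-M}$. From now on constants may depend on $\delta$. We fix an environment in which at least half of the scales are good, a point $y$ with $|y|\ge w$, and $T\ge w^2$.

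For $1\le s\le w$ define
\begin{align*}
 U(s)&:=E_y^\om\sum_ne^{-A_n/T}\,1_{\{|Y_n|\le s\}}\int_0^{(\ell(Y_n)\wedge s)^2}1_{\{B_{A_n+t}\in Q_0\}}\,dt,\\
 \mathcal N(s)&:=E_y^\om\sum_ne^{-A_n/T}\,1_{\{|Y_n|\le2s,\ \ell(Y_n)>\delta s\}}.
\end{align*}
The function $U$ is nondecreasing, and
\begin{equation}\label{ends}
 c\,E_y^\om V_0(T)\le U(1),\qquad U(w)\le e\int_0^\infty e^{-t/T}q_t(y,0)\,dt\le C\log T.
\end{equation}
We shall prove that, for every good scale $s$,
\begin{equation}\label{key}
 U(s)\le C\mathcal N(s)\le C'\big(U(2s)-U(\delta s/2)\big).
\end{equation}
Granting this, $U(\delta s/2)\le(1-c)\,U(2s)$ for every good $s$. Among the good scales we can select at least $c\log w$ whose successive ratios are at least $4/\delta$. Multiplying the corresponding inequalities gives $U(1)\le w^{-c}U(w)$. Together with \eqref{ends}, this proves the proposition.

\emph{The second inequality in \eqref{key}.} Every $n$ contributes at least as much to $U(2s)$ as to $U(\delta s/2)$. If $n$ is counted by $\mathcal N(s)$, the conditional mean of the difference is at least
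\[
 e^{-A_n/T}\int_{\delta^2s^2/4}^{\delta^2s^2}q_t(Y_n,0)\,dt\ge c\,e^{-A_n/T}.
\]

\emph{The first inequality in \eqref{key}.} Let $\eta'_0:=0$. For $i\ge1$, let $\eta_i$ be the first of the times $A_n\ge\eta'_{i-1}$ at which $|Y_n|\le s$. Let $\eta_i'$ be the first time after $\eta_i$ at which $|B|=2s$. Set
\[
 \mathcal E:=E_y^\om\sum_{i\ge1}e^{-\eta_i/T}.
\]
We show that $U(s)\le C\mathcal E$ and $\mathcal E\le C\mathcal N(s)$.

The intervals of Brownian time that contribute to $U(s)$ are disjoint. Each of them belongs to a step that starts in some $[\eta_i,\eta_i')$, and is then contained in $[\eta_i,\eta_i'+s^2]$. The function
\[
 \Phi(z):=\frac1\pi\int_{Q_0}\log|z-z'|\,dz'
\]
satisfies $\frac12\Delta\Phi=1_{Q_0}$, and it differs from $\pi^{-1}\log(1+|z|)$ by a bounded function. By optional stopping and Jensen's inequality, the conditional mean of the time spent in $Q_0$ during $[\eta_i,\eta_i'+s^2]$ is at most $C\big(1+\log_+(s/|B_{\eta_i}|)\big)$. Hence
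\begin{equation}\label{entr}
 U(s)\le C\,E_y^\om\sum_{i\ge1}e^{-\eta_i/T}\big(1+\log_+(s/|B_{\eta_i}|)\big).
\end{equation}

To remove the logarithm, observe that for $|z|\ge s$ and any $v>0$,
\begin{equation}\label{gauss}
 \int\log_+(s/|z'|)\,g_v(z'-z)\,dz'\le C\int_{|z'|\le s}g_v(z'-z)\,dz'.
\end{equation}
Indeed, the logarithm is bounded outside $\cB(0,s/4)$. The maximum of $g_v(\cdot-z)$ on $\cB(0,s/4)$ is at most its minimum on the ball of radius $s/4$ centered at $3sz/(4|z|)$, which lies in $\cB(0,s)$.

Now split $[\eta'_{i-1},\eta_i]$ at the times $A_n$. Each piece starts at a point $z$ with $|z|\ge s$, and its duration is known when it starts. The piece is the last one exactly when it ends in $\cB(0,s)$. Apply \eqref{gauss} to each piece, with the discount factor of its final time, and sum over all pieces. Then \eqref{entr} yields $U(s)\le C\mathcal E$.

It remains to bound $\mathcal E$. Given the past at time $\eta_i$, with probability at least $c$ the motion $B$ reaches $\cB(z_s,s/32)$ before time $\min(\eta_i',\eta_i+s^2)$. Suppose that it does, and that no step of amplitude larger than $\delta s$ has begun since time $\eta_i$. Then the step in progress ends within a further time $\delta^2s^2$. As $\delta\le1/64$, with probability at least $\frac12$ the motion stays in $\cB(z_s,s/16)$ until that step ends. From there, \eqref{good} applies to the good ball $\cB(z_s,s/8)$.

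In all cases, with conditional probability at least $c$, there is an $n$ with
\[
 \eta_i\le A_n<\eta_i',\qquad A_n\le\eta_i+2s^2,\qquad \ell(Y_n)>\delta s.
\]
Such an $n$ is counted by $\mathcal N(s)$, and different values of $i$ give different values of $n$. Since $s^2\le T$, we conclude that $\mathcal N(s)\ge c\,\mathcal E$. This proves \eqref{key}. \qed

\end{document}
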